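\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{microtype}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma_k}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\avg}[1]{\frac1{|#1|}\int_{#1}}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}
\title[Global $W^{2,p}$ and $C^2$ regularity]
{Global $W^{2,p}$ and $C^2$ regularity for the $k$-Hessian equation
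with densities of small mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-Hessian equation, global $W^{2,p}$ estimates, VMO,
Dini mean oscillation, obstacle problem.}

\begin{abstract}
For $2\le k\le n$ we estimate the Hessian of the solution of
$\sigma_k(D^2u)=f$ on a strictly $(k-1)$-convex domain, up to the boundary,
by the mean oscillation of $\log f$. The estimate is sharp for every modulus
of oscillation, up to a constant factor in the exponent. It gives
$u\in W^{2,p}(\Omega)$ for all $p<\infty$ when $\log f\in\mathrm{VMO}$, and
$u\in C^2(\overline\Omega)$ when $\log f$ has Dini mean oscillation.
No upper bound on $f$ is assumed. No lower bound is needed for
$C^{3,\gamma}$ boundary data, while for $C^3$ data a lower bound suffices and
cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Dirichlet problem
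\begin{equation}\label{eq:dirichlet}
 \sigma_k(D^2u)=f\quad\text{in }\Om,\qquad u=\varphi\quad\text{on }\partial\Om,
\end{equation}
in a bounded domain $\Om\subset\R^n$, for $2\le k\le n$.

Here $\sigma_j(A)$ is the $j$-th elementary symmetric function of the
eigenvalues of a symmetric matrix $A$, and $\Gamma_j$ is the cone on which
$\sigma_1,\dots,\sigma_j$ are positive. We call $\Om$ strictly $(k-1)$-convex
if the second fundamental form of $\partial\Om$ lies in $\Gamma_{k-1}$ at
each point, and we call $u\in C^2$ admissible if $D^2u\in\Ga$. Weak solutions
are taken in the class $\Phi_k(\Om)$ of $k$-convex functions and satisfy
$\mu_k[u]=f\,dx$, with $\mu_k$ the Hessian measure of Trudinger and
Wang~\cite{TW1}.

Let $\psi_Q$ be the mean of $\psi\in L^1_{\rm loc}(\R^n)$ over a cube $Q$
with sides parallel to the axes, and put
\[
 \omega_\psi(r)=\sup\Big\{\avg{Q}|\psi-\psi_Q|\,dx:\
 Q\text{ has side length at most }r\Big\}.
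\]
We say that $\psi\in\mathrm{VMO}$ if $\omega_\psi(0+)=0$. The density will be
the restriction to $\Om$ of $f=e^\psi$, and we assume one of the following.
\begin{itemize}
\item[(a)] $\partial\Om\in C^3$, $\varphi\in C^3(\partial\Om)$, and
$f\ge\lambda>0$ in $\Om$.
\item[(b)] $\partial\Om\in C^{3,\gamma}$ and
$\varphi\in C^{3,\gamma}(\partial\Om)$ for some $0<\gamma<1$.
\end{itemize}

\begin{theorem}\label{thm:wp}
Let $2\le k\le n$, let $\Om$ be bounded and strictly $(k-1)$-convex, and let
$f=e^\psi$. Assume {\rm(a)} or {\rm(b)}. There are $\delta_0,C_0>0$, depending
only on $n$ and, in case {\rm(b)}, on $\gamma$, with the following property.
If $\omega_\psi(r_0)\le\delta_0$ for some $0<r_0\le1$, then
\eqref{eq:dirichlet} has a unique solution
$u\in C(\overline\Om)\cap\Phi_k(\Om)$. It lies in $W^{2,2n}(\Om)$, and
\begin{equation}\label{eq:main}
 \int_E|D^2u|\,dx\le Ct\exp\Big(C_0\int_t^1\frac{\omega_\psi(r)}r\,dr\Big)
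\end{equation}
for all measurable $E\subset\Om$ with $|E|\le t\le1$. Consequently
$u\in W^{2,p}(\Om)$ whenever $C_0\,p\,\omega_\psi(0+)<1$. In particular, if
$\psi\in\mathrm{VMO}$, then $u\in W^{2,p}(\Om)$ for every $p<\infty$.
\end{theorem}

\begin{theorem}\label{thm:c2}
Let $2\le k\le n$, let $\Om$ be a bounded strictly $(k-1)$-convex $C^3$
domain, and let $\varphi\in C^3(\partial\Om)$. If $f=e^\psi$ and
$\int_0^1\omega_\psi(r)\,dr/r<\infty$, then the solution of
\eqref{eq:dirichlet} lies in $C^2(\overline\Om)$. For some $\beta>0$ and all
$x,y\in\overline\Om$ with $r=|x-y|\le1/2$,
\begin{equation}\label{eq:modulus}
 |D^2u(x)-D^2u(y)|\le C\Big(r^\beta+\int_0^r\frac{\omega_\psi(s)}s\,ds
 +r^\beta\int_r^1\frac{\omega_\psi(s)}{s^{1+\beta}}\,ds\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $2\le k\le n$.

{\rm(i)} Let $\omega:(0,1]\to(0,1]$ be nondecreasing, with $\omega(r)/r$
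nonincreasing. There is a bounded $\psi$ with
$|\psi(x)-\psi(y)|\le\omega(|x-y|)$ for $0<|x-y|\le1$, such that the solution
of \eqref{eq:dirichlet} in $B_1$ with $f=e^\psi$ and $\varphi=0$ satisfies
\[
 |D^2u(x)|\ge c\exp\Big(c\int_{|x|}^1\frac{\omega(r)}r\,dr\Big)
 \qquad(0<|x|<1),\qquad c=c(n)>0 .
\]

{\rm(ii)} On a ball $\Om$ there are $\varphi\in C^3(\partial\Om)$ and
$f=e^\psi\in C(\overline\Om)$, with $\psi\in\mathrm{VMO}$ and $f$ vanishing at
just one boundary point, such that $u\notin W^{2,p}(\Om)$ for every $p>2n$.
\end{theorem}

In \eqref{eq:main} the constant $C$ is determined by $n,\Om,\varphi,r_0$,
$\|\psi\|_{L^1(\Om)}$, and $\lambda$ or $\gamma$. In \eqref{eq:modulus},
$C$ and $\beta$ are determined by $n,\Om,\varphi,\|\psi\|_{L^1(\Om)}$ and
$\omega_\psi$. Theorem~\ref{thm:sharp}(i) shows that \eqref{eq:main} is
optimal apart from the value of $C_0$, which we do not determine. In
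particular, neither the order $1/p$ of the permitted oscillation nor the
Dini condition can be improved. Part (ii) shows that the lower bound in (a)
cannot be dropped.

Smooth solutions for smooth positive data were constructed by Caffarelli,
Nirenberg and Spruck~\cite{CNS}; see also Trudinger~\cite{Trudinger1995}.
The closest earlier result is due to Lyu~\cite{Lyu}. For $3\le k\le n-1$ and
$C^3$ boundary data, he proved global $W^{2,p}$ regularity for positive
continuous $f$ and global $C^{2,\alpha}$ regularity for positive
$f\in C^\alpha$. He treated $k=2$ in~\cite{LyuK2}. For $k=n$ the two results
are due to Savin~\cite{Savin} and to Trudinger and Wang~\cite{TWMA},
respectively. With $C^{2,1}$ boundary data they fail~\cite{Wang,LyuK2}.
In all these theorems $f$ lies between two positive constants and has small
pointwise oscillation at small scales. Theorem~\ref{thm:wp} removes both
restrictions. For example, in case (b) it gives $u\in W^{2,p}(\Om)$ for all
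finite $p$ whenever $\log f\in W^{1,n}(\Om)$, although $f$ may then be
unbounded and may have infimum zero. For H\"older densities,
Theorem~\ref{thm:c2} and Schauder theory return the $C^{2,\alpha}$ estimate.

Interior estimates for strictly convex solutions of the Monge--Amp\`ere
equation go back to Caffarelli~\cite{Caffarelli}. Jian and Wang~\cite{JW}
considered Dini continuous densities. Huang~\cite{Huang} allowed bounded
positive densities with a VMO condition on the sections of the solution.
Our condition involves only Euclidean cubes, as in the linear theory
of~\cite{CFL}, and the global estimates appear to be new also for $k=n$.
For $k<n$, interior estimates were obtained by Chen, Zhou and
Zhu~\cite{CZZ} when $k=2$, and by Lyu~\cite{LyuInterior} and Jin, Liu and
Zhang~\cite{JLZ} under a priori assumptions on $u$. The Hessian bound
in~\cite{LyuInterior} assumes that the square root of the modulus of
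continuity of $f$ is Dini. For the complex Monge--Amp\`ere equation on closed
K\"ahler manifolds, Seyyedali~\cite{Seyyedali} bounded the $L^p$ norms of the
trace by the modulus of continuity of the density.

Our proof has two main steps. First we truncate $\Delta u$ by an obstacle
problem, that is, by partial balayage~\cite{GS}, and compare values of $\psi$
through harmonic measure. Other truncations of the trace are used
in~\cite{CZZ,Lyu}, and a discrete envelope related to ours appears
in~\cite[Section~2]{LyuInterior}. Then we bound the tangential gradient by a
De Giorgi iteration in which $f$ is paired with a divergence. We take three
things from~\cite{Lyu}: the boundary barrier in Proposition~\ref{prop:margin},
the convex functional in Lemma~\ref{lem:compare}, and the use of the
concavity of $(\sigma_k/\sigma_1)^{1/(k-1)}$. Smoothing the density in a
boundary layer is an idea from~\cite{TWMA}. The examples follow the
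anisotropic constructions of Wang~\cite{WangEx,Wang}.

Theorems~\ref{thm:wp}, \ref{thm:c2} and~\ref{thm:sharp} are proved in
Sections~\ref{sec:wp}, \ref{sec:c2} and~\ref{sec:examples}, in that order.

\section{Global \texorpdfstring{$W^{2,p}$}{W2,p} estimates}\label{sec:wp}

Constants $C_n,c_n$ depend on $n$ alone. Constants $C,c$ may also depend on
$\Om,\varphi$ and $r_0$.

\subsection{Matrix inequalities and mean oscillation}

For $A\in\Ga$ let $F=(\sigma_k^{ij}(A))$ be the derivative of $\sigma_k$, and
write $F[\xi]=\xi\cdot F\xi$ and $\cF=\tr F$. We use the following standard
facts~\cite{CNS,Trudinger1995}. The matrix $F$ is positive definite,
$\tr(FH)\ge0$ for $H\in\overline\Ga$, and $|A|\le\tr A$. The function
$\log(\sigma_k/\sigma_1)$ is concave and nondecreasing on $\Ga$, so that
\begin{equation}\label{eq:elliptic}
 F\ge\frac{\sigma_k(A)}{\tr A}\,I .
\end{equation}
If $A$ is a Hessian, the rows of $F$ are divergence free. Given a unit vector
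$\nu$, let $B=A|_{\nu^\perp}$, let $z$ be the mixed column, and let
$a=\nu\cdot A\nu$. Then
\begin{equation}\label{eq:block}
 \sigma_k(A)=\sigma_k(B)+a\,\sigma_{k-1}(B)-D\sigma_{k-1}(B)[z],
\end{equation}
and $A\in\Ga$ if and only if $B\in\Gamma_{k-1}$ and $\sigma_k(A)>0$.

\begin{lemma}\label{lem:matrix}
Let $A\in\Ga$, $f=\sigma_k(A)$, $T=D\sigma_{k-1}(B)/\sigma_{k-1}(B)$ and
$\cT=\tr T$. Let $\mu_\alpha$ be the eigenvalues of $B$, and let
$\xi'=(\xi_\alpha)$ be the projection of $\xi\in\R^n$ to $\nu^\perp$, written
in an eigenbasis of $B$. Then
\begin{equation}\label{eq:matrix}
 F[\nu]\ge c_n\cT^{1-k},\qquad F[\xi]\ge f\,T[\xi'],\qquad
 F[\xi]\ge c_n\sum_\alpha\frac{f\,\xi_\alpha^2}{f^{1/k}+\mu_\alpha^+}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from $F[\nu]=\sigma_{k-1}(B)$,
$\cT=(n-k+1)\sigma_{k-2}(B)/\sigma_{k-1}(B)$ and Maclaurin's inequality.
Write \eqref{eq:block} as
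$\sigma_k(A)=\sigma_{k-1}(B)\{\sigma_k(B)/\sigma_{k-1}(B)+a-T[z]\}$ and
differentiate in the direction $\xi\otimes\xi$. This gives
\[
 F[\xi]=f\,T[\xi']+q_1(\xi')+q_2(\xi';z,\xi\cdot\nu),
\]
where the coefficients of $q_1,q_2$ depend only on $B$, and $q_2$ is
homogeneous of degree two in $(z,\xi\cdot\nu)$. For fixed $B$, any $z$ and any
$f>0$ are attained in $\Ga$ by a suitable choice of $a$. Hence the right side
is nonnegative for all such values. Scaling $(z,\xi\cdot\nu)$ to infinity
gives $q_2\ge0$. Setting this pair to zero and letting $f\to0$ gives
$q_1\ge0$. This proves the second inequality.

It also shows that $F[\xi]\ge D\sigma_k(A_0)[\xi']$, where
$A_0=B\oplus a_0\in\Ga$ and $\sigma_k(A_0)=f$. Let $x_\alpha$ be the
eigenvalue of $D\sigma_k(A_0)$ corresponding to $\mu_\alpha$. Apply
\eqref{eq:block} to $A_0$ in the $\alpha$-th direction. Maclaurin's inequality
gives $f\le\mu_\alpha^+x_\alpha+C_nx_\alpha^{k/(k-1)}$, and the third
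inequality follows.
\end{proof}

Write $\omega=\omega_\psi$ and $\Psi(t)=\int_t^1\omega(r)\,dr/r$. Let $Q$ be a
cube of side $\ell$. The mean of $\psi$ over a cube of side $2\ell$ containing
$Q$ is within $2^n\omega(2\ell)$ of $\psi_Q$. Chains of overlapping cubes give
\begin{equation}\label{eq:chain}
 |\psi_{Q+y}-\psi_Q|\le C_n(1+|y|/\ell)\,\omega(\ell),\qquad
 \omega(N\ell)\le C_nN\omega(\ell)\quad(N\ge1).
\end{equation}
The John--Nirenberg inequality~\cite{JN} states that
\begin{equation}\label{eq:JN}
 \avg{Q}\exp\big(c_n|\psi-\psi_Q|/\omega(\ell)\big)\,dx\le2 .
\end{equation}
Suppose $\omega(r_0)\le1$. Since $\omega$ is nondecreasing, for
$0<s,t\le1\le N$ we have
\begin{equation}\label{eq:Psi}
\begin{gathered}
 \Psi(st)\le\Psi(s)+\Psi(t),\qquad\Psi(t^N)\le N\Psi(t),\\
 \omega(t)\log(1/t)\le\Psi(t)\le C+\omega(r_0)\log(1/t).
\end{gathered}
\end{equation}
Let $h\ge0$ satisfy $|\{h>Me^{C_1\Psi(t)}\}|\le t$ for all $0<t\le1$, where
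$4nC_1\omega(r_0)\le1$. Integrating the decreasing rearrangement of $h$ and
using \eqref{eq:Psi}, we get
\begin{equation}\label{eq:average}
 \int_Eh^q\,dx\le Ct\big(Me^{C_1\Psi(t)}\big)^q
 \qquad(|E|\le t\le1,\ 1\le q\le2n).
\end{equation}

\begin{lemma}\label{lem:div}
Let $f\in L^\infty(\R^n)$, and let $V$ be a Lipschitz vector field vanishing
outside a bounded open set $E$ with $|E|\le a$. For $\Lambda\ge C_n$,
\[
 \Big|\int f\dv V\Big|\le C_n\,\omega_f(\Lambda a^{1/n})
 \big(\log\Lambda\,\|\dv V\|_{L^1}+\Lambda^{-1}a^{1/4}\|DV\|_{L^{4/3}}\big).
\]
\end{lemma}

\begin{proof}
Put $\omega_0=\omega_f(\Lambda a^{1/n})$. Let $U\supset E$ be the open set
where the uncentered maximal function of $\mathbf 1_E$ exceeds $\Lambda^{-n}$.
Then $|U|\le C_n\Lambda^na$. Each Whitney cube $Q$ of $U$ has side
$\ell\le C_n\Lambda a^{1/n}$ and satisfies
$|E\cap Q|\le C_n\Lambda^{-n}|Q|\le|Q|/2$. With a Whitney partition of unity
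$\{\chi_Q\}$ put $\bar f=\sum f_Q\chi_Q$. On $Q$ we have
$|\bar f-f_Q|+\ell|D\bar f|\le C_n\omega_0$. Summing the identities
$\int f_Q\dv(\chi_QV)=0$ gives
\[
 \int f\dv V=\int_U(f-\bar f)\dv V-\int_UV\cdot D\bar f .
\]
Since $V$ vanishes on half of $Q$, the Sobolev--Poincar\'e inequality gives
$\int_Q|V|\le C_n\ell\Lambda^{-1}\int_Q|DV|$. So the last integral is at most
$C_n\omega_0\Lambda^{-1}\|DV\|_{L^1}$ in absolute value, and
$\|DV\|_{L^1}\le a^{1/4}\|DV\|_{L^{4/3}}$. By \eqref{eq:JN}, if $C_1=C_1(n)$ is
large, then
\[
 \big\|(|f-\bar f|-C_1\omega_0\log\Lambda)_+\big\|_{L^4(U)}
 \le C_n\omega_0\Lambda^{-1-n/4}|U|^{1/4}\le C_n\omega_0\Lambda^{-1}a^{1/4}.
\]
H\"older's inequality completes the proof.
\end{proof}

\subsection{Barriers at the boundary}

Let $\Phi\in C^3(\overline\Om)$ extend $\varphi$. Strict $(k-1)$-convexity
provides $d\in C^3(\overline\Om)$ and $\theta,d_0>0$ with
\begin{equation}\label{eq:d}
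\begin{gathered}
 \dist(\cdot,\partial\Om)\le d\le C\dist(\cdot,\partial\Om),\qquad
 -D^2d-\theta I\in\Ga\quad\text{on }\overline\Om,\\
 |Dd|\ge c\quad\text{in the collar }\{d\le d_0\};
\end{gathered}
\end{equation}
see~\cite{CNS} and~\cite[Lemma~2.1]{Lyu}. In the collar put $\nu=Dd/|Dd|$ and
$\Pi=I-\nu\otimes\nu$.

Until the last part of Section~\ref{sec:proof}, we assume that $\partial\Om$,
$\Phi$, $d$ and $\psi$ are smooth, and that $u\in C^\infty(\overline\Om)$ is the
admissible solution of \eqref{eq:dirichlet}, which exists
by~\cite[Theorem~3]{CNS}. No constant will depend on derivatives of the
boundary data of order higher than three. We write $S=\Delta u$, $w=u-\Phi$
and $\cL=\sigma_k^{ij}(D^2u)\partial_{ij}$, and $L_{x_0}$ for the tangent affine
function of $u$ at $x_0$. By \eqref{eq:d}, $\cL d\le-\theta\cF$.

The next statement is~\cite[Proposition~2.2]{Lyu} with an explicit constant.
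We repeat that proof because we need the dependence on $\lambda$. Let
$\varpi(h)\ge h$ be a modulus of continuity for the third derivatives of the
boundary graphs and of the boundary values.

\begin{proposition}\label{prop:margin}
If $f\ge\lambda$ in $\Om$, $0<\lambda\le1$ and $\varpi(h)\le c\sqrt\lambda$, then
$D^2u|_{\nu^\perp}-c\lambda h^4I\in\Gamma_{k-1}$ on $\partial\Om$.
\end{proposition}

\begin{proof}
Near a boundary point write $\Om=\{x_n>\beta(x')\}$, with $\beta(0)=0$ and
$D\beta(0)=0$. Put $\kappa=D^2\beta(0)$, $\phi(x')=\varphi(x',\beta(x'))$ and
$s=|x'|$. Fix a uniform $a>0$ with $\kappa-2aI\in\Gamma_{k-1}$. Subtracting
$qx_n$ from $u$ changes $D^2\phi(0)$ by $-q\kappa$. So, after subtracting an
affine function with bounded coefficients, we have $\phi(0)=0$, $D\phi(0)=0$
and $D^2\phi(0)\in\partial\Gamma_{k-1}$. Choose $P\ge0$ with $\tr P=1$,
$\tr(PD^2\phi(0))=0$, and $\tr(PB)\ge0$ for all $B\in\Gamma_{k-1}$. Then
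$\tr(P\kappa)\ge2a$. Denote homogeneous Taylor terms by $\beta_2,\phi_2,\phi_3$.
For $N\ge1\ge\eta>0$ define
\begin{gather*}
 y=x_n-\beta_2+as^2/2,\\
 V=\phi_2+\phi_3+(l\cdot x')(x_n-\beta_2)+Ny^2/2+\eta(C_1s^2-x_n),
\end{gather*}
where $\tr(P\kappa)\,l+2aPl=D\tr(PD^2\phi_3)$ and $C_1s^2-\beta\ge s^2$. On
$U=\{s<h,\ \beta<x_n<h^2\}$ we have $y\ge x_n-\beta+as^2/4$.

The vectors $X_i=e_i-y_ie_n$, $i<n$, span $(Dy)^\perp$ and are orthonormal up
to $O(s^2)$. The choice of $l$ gives
\[
 \sum_{i,j<n}P_{ij}\,X_i\cdot D^2V\,X_j=Ny\big(a-\tr(P\kappa)\big)+2C_1\eta .
\]
Let $B$ be the matrix of $D^2V$ on $(Dy)^\perp$ in the orthonormalized basis.
Then $|B|\le C(1+Ny)$. Since $s^2\le Cy$, we get $\tr(PB)\le C\eta-aNy/2$ when
$h\le c$ and $N\ge C$. At a point where $D^2V\in\Ga$ we have
$B\in\Gamma_{k-1}$. There $Ny\le C\eta$ and $|B|\le C$, and
$B-tI\in\partial\Gamma_{k-1}$ for some $0<t\le C\eta$. Therefore
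$\sigma_{k-1}(B)\le C\eta$, and $\sigma_k(B)\le C\eta$ by Maclaurin's
inequality. By \eqref{eq:block}, $\sigma_k(D^2V)\le CN\eta$.

Take $\eta=c\lambda/N$, so that the last bound is less than $\lambda$. Then
$u-V$ has no interior maximum in $U$. On the graph,
\[
 V-\phi\ge cNs^4+\eta s^2-C\varpi(h)s^3
 \ge\big(c\sqrt\lambda-C\varpi(h)\big)s^3\ge0 .
\]
On the rest of $\partial U$ we have $y\ge ch^2$. Since $u$ is subharmonic,
$u\le C$, so $u\le V$ there if $N=Ch^{-4}$. Hence $u\le V$ in $U$, and
$u_n(0)\le-\eta$. The claim follows from
$D^2_{x'}u(0)=D^2\phi(0)-u_n(0)\kappa$.
\end{proof}

Through the end of Section~\ref{sec:tangential} we assume that, for some
$\Theta\ge3$,
\begin{equation}\label{eq:standing}
\begin{gathered}
 |\psi|\le\log\Theta\quad\text{in }\R^n,\qquad\omega(r_0)\le\delta_1,\\
 D^2u|_{\nu^\perp}-\Theta^{-1}I\in\Gamma_{k-1}\quad\text{on }\partial\Om .
\end{gathered}
\end{equation}
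Here $\delta_1=\delta_1(n)>0$ is small. \emph{The letter $K$, with or without
an index, stands for a quantity of the form $C\Theta^{C_n}$.} Thus
$1\le K\cF$, $1\le KS$ and $f\le K\cF$. Comparison with $\Phi\pm Kd$ gives
$|w|\le Kd$. For every ball $B_R(x)\Subset\Om$ and every affine function $L$,
\begin{equation}\label{eq:gradient}
 |Du(x)-DL|\le C_n\Big(R^{-1}\sup_{B_R(x)}|u-L|+R\,\Theta^{1/k}\Big).
\end{equation}
This is the estimate of Liu, Ma and Zang~\cite[Corollary~1.4]{LMZ} for $k<n$,
and it follows from convexity for $k=n$. Taking $R=\dist(x,\partial\Om)/2$, we
obtain $|Du|\le K$ in $\Om$.

In the collar let $Y=\Pi Dw$. This vector field vanishes on $\partial\Om$.

\begin{lemma}\label{lem:quadratic}
Suppose that $|Y|\le Zd$ in the collar, where $Z\ge1$. Then
\begin{equation}\label{eq:quadratic}
 |u(x)-L_{x_0}(x)|\le KZ^2|x-x_0|^2
 \qquad(x_0\in\partial\Om,\ x\in\overline\Om).
\end{equation}
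If $x_0$ is a boundary point nearest to $x$, then
$|Du(x)-Du(x_0)|\le KZ^2d(x)$.
\end{lemma}

\begin{proof}
Write $Dw(x_0)=qDd(x_0)$. Then $|q|\le K$, and $D^2u$ agrees with
$D^2\Phi+qD^2d$ on the tangent plane at $x_0$. Put
\[
 w^\pm=qd\pm\big(K_0d^2-|x-x_0|^2/(8\Theta)\big).
\]
We claim that, for a large $K_0$ and every $0<h\le1/K$, there are points
$x^\pm\in\{d=h\}$ with $w(x^+)\le w^+(x^+)$ and $w(x^-)\ge w^-(x^-)$.

By \eqref{eq:standing} there is $r_1\ge1/K$, independent of $K_0$, with the
following property. If $\sigma\ge0$, $|x-x_0|\le r_1$ and
$\sigma+2K_0d\le r_1$, then the restriction of $D^2(\Phi+w^++\sigma d)$ to
$\nu^\perp$ lies in $(2\Theta)^{-1}I+\Gamma_{k-1}$. Apart from the term
$2K_0Dd\otimes Dd$, this Hessian is bounded independently of $K_0$. By
\eqref{eq:block}, for large $K_0$ it lies in $\Ga$ and has $\sigma_k>\Theta$.

Suppose that $w>w^+$ on $\{d=h\}$. For small $\sigma>0$, the function
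$w-w^+-\sigma d$ is nonnegative on the boundary of $\{0<d<h\}$. It is negative
on the inner normal near $x_0$, so it has a negative interior minimum. At that
point $|x-x_0|^2\le Kh\le r_1^2$, and we get $\sigma_k(D^2u)>\Theta$, which is
impossible. The point $x^-$ is found in the same way, because
$\Delta(\Phi+w^--\sigma d)<0<\Delta u$ in the layer.

The function $w$ is $KZh$-Lipschitz on $\{d=h\}$. For nearby points this
follows from $|Y|\le Zh$, and for distant points from $|w|\le Kh$. Thus, when
$d(x)=h$,
\begin{align*}
 \pm\big(w(x)-qh\big)
 &\le K_0h^2-\frac{|x^\pm-x_0|^2}{8\Theta}
   +KZh\big(|x-x_0|+|x^\pm-x_0|\big)\\
 &\le KZ^2|x-x_0|^2 .
\end{align*}
This proves \eqref{eq:quadratic} for $d(x)\le1/K$. Elsewhere it follows from
$|Du|\le K$. The last assertion follows from \eqref{eq:gradient}.
\end{proof}

\subsection{An obstacle problem}

\begin{proposition}\label{prop:levels}
Suppose $P_0\ge1$ and $u\le L_{x_0}+P_0|\cdot-x_0|^2$ on $\overline\Om$ for
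every $x_0\in\partial\Om$. Then
\[
 \big|\{S>KP_0e^{C_n\Psi(t)}\}\big|\le t\qquad(0<t\le1).
\]
\end{proposition}

\begin{proof}
\emph{The envelopes.}
For $s\ge s_0=2n(P_0+1)$, let $v_s$ be the least function in $C(\overline\Om)$
with $v_s\ge u$ and $\Delta v_s\le s$. Put $E_s=\{v_s>u\}$. The theory of the
obstacle problem~\cite[Chapters~II and~IV]{KS} gives $v_s\in W^{2,q}(\Om)$ for
all $q<\infty$ and $\Delta v_s=s$ in $E_s$. The open sets $E_s$ decrease with
$s$. Almost everywhere outside $E_s$ we have $D^2v_s=D^2u$, and hence $S\le s$.

The hypothesis implies $D^2u\le2P_0I$ on $\partial\Om$. By Taylor's formula and
continuity, $u\le L_{x_1}+(P_0+1)|\cdot-x_1|^2$ on $\overline\Om$ for all $x_1$
close enough to $\partial\Om$. Hence $E_s\Subset\Om$. Since $\sigma_k$ and
$\sigma_1$ have divergence structure,
\begin{equation}\label{eq:mass}
 \int_{E_s}\sigma_k(D^2v_s)=\int_{E_s}f,\qquad s|E_s|=\int_{E_s}S\le K .
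\end{equation}

Let $h_s^x$ be the harmonic measure of $E_s$ at $x\in E_s$. For small
$\xi\in\R^n$, the function $v_s(\cdot+\xi)+v_s(\cdot-\xi)-2v_s$ is
superharmonic in $E_s$. On $\partial E_s$ it is at least the same second
difference of $u$. Letting $\xi\to0$ gives $D^2v_s(x)\ge\int D^2u\,dh_s^x$.
As $\log(\sigma_k/\sigma_1)$ is concave and nondecreasing,
\[
 \log\sigma_k(D^2v_s(x))\ge\int\Big(\psi(y)+\log\frac s{S(y)}\Big)\,dh_s^x(y).
\]
We insert this in $\sigma_k\ge f(1+\log\sigma_k-\psi)$ and use
\eqref{eq:mass}. The result is
\begin{equation}\label{eq:key}
 \int_{E_s}\int f(x)\Big(\psi(y)-\psi(x)+\log\frac s{S(y)}\Big)
 \,dh_s^x(y)\,dx\le0 .
\end{equation}

Let $G_s$ be the Green function of $E_s$, and let
$\tau_s(x)=\int G_s(x,y)\,dy$, extended by zero. For $\chi\in C^2(\R^n)$ we have
$\int\chi\,dh_s^x-\chi(x)=\int G_s(x,\cdot)\Delta\chi$. Therefore
\begin{equation}\label{eq:green}
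 \int|y-x|^2\,dh_s^x(y)=2n\tau_s(x),\qquad
 \int_{E_s}\Big(\int\chi\,dh_s^x-\chi(x)\Big)dx=\int\tau_s\Delta\chi .
\end{equation}
The function $v_{s'}-s'|\cdot-x|^2/(2n)$ is superharmonic. So
$v_{s'}(x)\ge\int u\,dh_s^x-s'\tau_s(x)$ for $x\in E_s$, with equality when
$s'=s$. It follows that $v_{s'}\ge v_s-(s'-s)\tau_s$ in all of $\Om$. Thus
$v_s(x)$ is convex in $s$, with derivative $-\tau_s(x)$ for almost every $s$.

\emph{One step of decay.}
Let $\mu=e^\psi dx$ on $\R^n$ and $R_1=\min\{r_0,\delta_1,\Theta^{-3}\}$.
Suppose that $P\ge s_0$, $R\le R_1$ and $|E_P|\le R^{2n}$. Put
\[
 \eps=\omega(R)+R,\qquad P'=(1+\eps)P,\qquad E=E_P,\qquad E'=E_{P'} .
\]
We shall prove that
\begin{equation}\label{eq:decay}
 \mu(E')\le\vartheta\mu(E),\qquad\vartheta=\vartheta(n)<1 .
\end{equation}
Define a measure $\pi$ on pairs $(x,y)$ and a function $\zeta\ge0$ by
\begin{gather*}
 \int\chi\,d\pi=\frac1{\eps P}\int_P^{P'}\!\!\int_{E_s}\int
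 \chi(x,y)\,dh_s^x(y)\,dx\,ds,\\
 \zeta=\frac{v_P-v_{P'}}{\eps P}=\frac1{\eps P}\int_P^{P'}\tau_s\,ds .
\end{gather*}
We extend $\zeta$ by zero. The first marginal of $\pi$ has a density $m_0$ with
$\mathbf 1_{E'}\le m_0\le\mathbf 1_E$. By \eqref{eq:green}, the second marginal
has density $m=m_0+\Delta\zeta$. Almost everywhere, $\Delta\zeta=-1$ on $E'$,
$\Delta\zeta=0$ outside $E$, and $\Delta\zeta=(1-S/P)/\eps$ on $E\setminus E'$.
So $m$ vanishes outside $E\setminus E'$, and on that set
\[
 m\le2/\eps,\qquad\eps(m-1)\le1-S/P\le\log(P/S).
\]
Set
\[
 H(x,y)=\big(1+\eps^{-1}|\psi(x)-\psi(y)|\big)\max\{f(x),f(y)\},\qquad
 J=\int m^2\,d\mu .
\]
Averaging \eqref{eq:key} over $s$ gives $\int f(x)m(y)\,d\pi\le\int H\,d\pi$.
Since $|f(x)-f(y)|\le\eps H$, we obtain
\begin{equation}\label{eq:two}
\begin{gathered}
 J=\int f(y)m(y)\,d\pi\le3\int H\,d\pi,\\
 \mu(E')\le\int f(x)\,d\pi\le\sqrt{J\,\mu(E\setminus E')}+\eps\int H\,d\pi .
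\end{gathered}
\end{equation}
Let
\[
 \cM(x)=\sup_{r>0}\Big(\frac1{\mu(B_r(x))}\int_{B_r(x)}m^{3/2}\,d\mu\Big)^{2/3}.
\]
The centered maximal operator of any Radon measure is bounded on $L^{4/3}$ with
norm at most $C_n$. Hence $\|\cM\|_{L^2(\mu)}\le C_n\sqrt J$. We prove below that
\begin{equation}\label{eq:transport}
 \int H\,d\pi\le C_n\int_E(1+\cM)\,d\mu .
\end{equation}
The right side is at most $C_n(\mu(E)+\sqrt{\mu(E)J})$. So the first line of
\eqref{eq:two} gives $J+\int H\,d\pi\le C_n\mu(E)$. Since $\eps\le2\delta_1$ is
small, the second line then gives \eqref{eq:decay}.

\emph{Proof of \eqref{eq:transport}.}
The maximal dyadic cubes $Q$ with $|E\cap Q|>2^{-n-1}|Q|$ are disjoint and cover
$E$. Each satisfies $|E\cap Q|\le|Q|/2$ and has side $\ell\le C_nR^2\le R$.
Fix such a cube and a point $x_Q\in Q$. Put
\[
 W(y)=\exp\big(c_1|\psi(y)-\psi_Q|/\eps\big),\qquad
 \varrho(y)=1+|y-x_Q|/\ell .
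\]
Let $B=B_r(x_Q)$ with $\ell\le r\le4nR$. The mean of $\psi$ over the
circumscribed cube differs from $\psi_Q$ by at most
$C_n\eps(1+\log(r/\ell))$. By \eqref{eq:JN} we can fix $c_1=c_1(n)$ so that the
mean of $W^{3n+11}$ over $B$ is at most $C_nr/\ell$. We may assume
$\eps\le c_1/4$, so that $W^{-1/4}\le fe^{-\psi_Q}\le W^{1/4}$. H\"older's
inequality gives
\begin{equation}\label{eq:holder}
\begin{split}
 \avg{B}W^{n+3}m
 &\le\cM(x_Q)\Big(\avg{B}f\Big)^{2/3}\Big(\avg{B}W^{3n+9}f^{-2}\Big)^{1/3}\\
 &\le C_n\frac r\ell\,\cM(x_Q).
\end{split}
\end{equation}

Now take $r=2\sqrt n\,\ell$, and let $\zeta_0\ge0$ be the harmonic function in
$B$ with boundary values $\zeta$. Since $|\Delta\zeta|\le1+m$, we have
$\int_B|\zeta-\zeta_0|\le C_n\ell^2\int_B(1+m)$. On $Q\setminus E$, which is at
least half of $Q$, we have $\zeta_0=|\zeta-\zeta_0|$. Harnack's inequality,
\eqref{eq:green} and \eqref{eq:holder} yield
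\begin{equation}\label{eq:moment}
 \int_{\{x\in Q\}}|x-y|^2\,d\pi=2n\int_Q\zeta
 \le C_n\ell^2|Q|\big(1+\cM(x_Q)\big).
\end{equation}

Let $x\in Q$. If $|x-y|>R$, then
\[
 H\le3\Theta^2/R\le3e^{\psi_Q}R^{-2}\le C_ne^{\psi_Q}|x-y|^2/\ell^2 .
\]
If $|x-y|\le R$, then $H\le C_ne^{\psi_Q}(W(x)+W(y))$, and we use
$W\le\varrho+W^{n+3}\varrho^{-n-2}$ at $y$. The $\pi$-integral of $W(x)$ over
$\{x\in Q\}$ is at most $\int_QW\le C_n|Q|$. That of $\varrho(y)$ is controlled
by \eqref{eq:moment}. That of the last term is at most
\[
 \int_{B_{2nR}(x_Q)}W^{n+3}\varrho^{-n-2}m\,dy\le C_n|Q|\cM(x_Q),
\]
by \eqref{eq:holder} on dyadic annuli. Altogether,
\[
 \int_{\{x\in Q\}}H\,d\pi\le C_ne^{\psi_Q}|Q|\inf_Q(1+\cM).
\]
Jensen's inequality on $E\cap Q$ gives $e^{\psi_Q}|Q|\le C_n\mu(E\cap Q)$.
Summing over $Q$ proves \eqref{eq:transport}.

\emph{Iteration.}
By \eqref{eq:mass} there is $P_1=KP_0\ge s_0$ with
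$\Theta\mu(E_{P_1})\le R_1^{2n}$. Put $R_j=\vartheta^{(j-1)/(2n)}R_1$ and
$P_{j+1}=(1+\omega(R_j)+R_j)P_j$. By \eqref{eq:decay} and induction,
\[
 |\{S>P_j\}|\le|E_{P_j}|\le\Theta\mu(E_{P_j})\le R_j^{2n}\le\vartheta^{j-1}.
\]
Since $\omega$ is nondecreasing,
$\log(P_j/P_1)\le C_n(1+\Psi(\vartheta^{j-1}))$. The proposition follows from
\eqref{eq:Psi}.
\end{proof}

\subsection{The tangential gradient}\label{sec:tangential}

\begin{proposition}\label{prop:tangential}
Suppose that $|D\psi|\le\Theta/t$ on $\{d<t\}$ for some $0<t\le1$. Then
$|Y|\le K(1+\Psi(t))^{4k}d$ in the collar.
\end{proposition}

\begin{proof}
Let $K_1\ge1/d_0$ be large, to be fixed below. Define $b$ by $b(0)=0$,
$b'(0)=1$ and
\[
 -b''=K_1\mathbf 1_{[0,1/(4K_1)]}+t^{-k}\mathbf 1_{[0,t^k/4]} .
\]
Then $1/2\le b'\le1$. Let $Z_*$ be the supremum of $|Y|/b(d)$ in the collar. It
is finite because $u$ is smooth. We assume $Z_*\ge K(1+\Psi(t))^{4k}$ with $K$
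large, and derive a contradiction. Lemma~\ref{lem:quadratic} applies with
$Z=Z_*$, and Proposition~\ref{prop:levels} applies with $P_0=KZ_*^2$.

\emph{An energy inequality.}
For $s>0$ and $Z_*/2\le Z\le Z_*$ put
\[
 b_s=b(d)+s,\qquad\eta=(|Y|-Zb_s)_+,\qquad E=E(Z)=\{\eta>0\}.
\]
Since $|Y|\le K$, we have $E\Subset\{0<d<1/(4K_1)\}$. We extend $\eta$ by zero.
Almost everywhere in $E$,
\begin{equation}\label{eq:Lb}
 -\cL b_s\ge\tfrac\theta2\cF+|b''(d)|F[Dd],\qquad|b''(d)|\ge K_1 .
\end{equation}
Write $A=D^2u$ and $N=D^2\Phi+|Dd|^{-1}w_\nu D^2d$, so that $|N|\le K$. At a
point of $E$, let $\tau=Y/|Y|$ and complete it to an orthonormal basis of
$\nu^\perp$. For a vector $e$ of this basis, held fixed in the differentiation,
\begin{equation}\label{eq:xi}
 \xi_e:=D(Y\cdot e)=(A-N)e,\qquad\xi_\tau=D|Y|=D\eta+ZDb_s .
\end{equation}
Put $\cE=\sum_{e\ne\tau}F[\xi_e]$. From $\cL(Du)=Df$ and the product rule we get
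$|\cL Y-\Pi Df|\le K(\cF+|FA|)$. The matrix $FA$ is symmetric and has trace $kf$.
Therefore
\[
 |FA|\le C_n\Big(f+\sum_e|FAe|\Big)
 \le K\cF+C_n\sqrt{\cF}\sum_e\sqrt{F[\xi_e]} .
\]
Since $\cL|Y|\ge\tau\cdot\cL Y+\cE/|Y|$, we obtain in $E$
\begin{align*}
 \cL\eta\ge{}&\tau\cdot Df+\frac{\cE}{|Y|}+Z|\cL b_s|\\
 &-K_2\sqrt{\cF}\Big(\sqrt{\cF}+\sqrt{\cE}+\sqrt{F[D\eta]}+Z\sqrt{F[Dd]}\Big),
\end{align*}
with $K_2$ independent of $K_1$. Multiply by $\eta$ and integrate by parts.
Using $\eta\le|Y|\le K$, we bound $\eta$ times the error term by
\[
 \tfrac12F[D\eta]+\frac{\eta\,\cE}{2|Y|}+K\eta\cF
 +Z\eta\Big(\tfrac\theta8\cF+KF[Dd]\Big).
\]
Fix $K_1$ large. By \eqref{eq:Lb} and the size of $Z$, these terms can be
absorbed. With $V=\eta\tau$ we arrive at
\begin{equation}\label{eq:energy}
 \cI:=\int_E\Big(F[D\eta]+\frac\eta{|Y|}\cE+Z\eta|\cL b_s|\Big)
 \le-2\int V\cdot Df=2\int f\dv V .
\end{equation}

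\emph{Upper bounds for $\cI$.}
Let $B$ and $N'$ be the restrictions of $A$ and $N$ to $\nu^\perp$. If
$e\perp\nu$ is a unit vector and $|\Pi\xi-Be|\le K$, then
\begin{equation}\label{eq:onesided}
 e\cdot\xi\ge-K\sqrt{F[\xi]} .
\end{equation}
To see this, note that \eqref{eq:matrix} gives
$\xi_\alpha^2\le K(1+\mu_\alpha^+)F[\xi]$. This handles the indices with
$\mu_\alpha\le1$. For the others, $|\mu_\alpha e_\alpha-\xi_\alpha|\le K$
implies $e_\alpha\xi_\alpha\ge-K|\xi_\alpha|/\mu_\alpha$, and
\eqref{eq:onesided} follows.

By \eqref{eq:xi}, inequality \eqref{eq:onesided} applies to the pairs
$(\tau,D\eta)$ and $(e,\xi_e)$. Also
\[
 \dv V=\tau\cdot D\eta+\frac\eta{|Y|}\sum_{e\ne\tau}e\cdot\xi_e
 -\eta\,\tau\cdot D_\nu\nu .
\]
Let $\iota$ be the integrand of $\cI$. Since $\eta^2\le K\iota$, we get
$\dv V\ge-K\sqrt\iota$. By \eqref{eq:elliptic} and the identity
$\nu\cdot\partial_i\tau=-\tau\cdot\partial_i\nu$, we also get
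$|DV|^2\le KS\iota$.

Suppose $|E|\le a$. As $\dv V$ has integral zero,
$\|\dv V\|_{L^1}\le K\sqrt{\cI a}$. So \eqref{eq:energy} gives
\begin{equation}\label{eq:crude}
 \cI\le Ka .
\end{equation}
Suppose in addition that $a\le Z_*^{-8n}$. By Proposition~\ref{prop:levels} and
\eqref{eq:average}, $\|S\|_{L^2(E)}\le a^{1/2}\Lambda^2$ with
$\Lambda=KZ_*e^{C_n\Psi(a)}$. For small $\delta_1$, \eqref{eq:Psi} gives
$\Lambda\le KZ_*a^{-1/(4n)}\le a^{-1/(2n)}$. By H\"older's inequality,
\begin{equation}\label{eq:DV}
 \|DV\|_{L^1}\le a^{1/4}\|DV\|_{L^{4/3}}\le K\Lambda\sqrt{\cI a}.
\end{equation}
Since $\omega_f\le2\Theta\omega$, Lemma~\ref{lem:div} and \eqref{eq:energy} now
give
\begin{equation}\label{eq:fine}
 \cI\le Ka\,\omega(a^{1/(2n)})^2\big(\log Z_*+\Psi(a)\big)^2 .
\end{equation}

\emph{A lower bound for $\cI$.}
Expanding $\int F[D\eta-\eta Db_s/(2b_s)]\ge0$ and using $\cL b_s\le0$, we get
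the Hardy inequality
\[
 4\int F[D\eta]\ge\int F[Db_s]\,\eta^2/b_s^2 .
\]
Let $0<\eps\le1$ and $E'=E(Z+\eps Z_*)$. On $E'$ we have
$\eta\ge\eps Z_*b_s\ge\eps|Y|$. Hence
\[
 \cI\ge c\,\eps^2\int_{E'}X,\qquad
 X=F[D\eta]+\cE+Z_*^2F[\nu]+Z_*^2d\,\cF .
\]
We claim that $X\ge Z_*^{2/k}/K$. Let $T$ and $\cT$ be as in
Lemma~\ref{lem:matrix}. If $\cT\le Z_*^{2/k}$, the claim follows from
$F[\nu]\ge c_n\cT^{1-k}$. So let $\cT>Z_*^{2/k}$.

By Lemma~\ref{lem:quadratic}, $N$ and $\nu$ differ by at most $KZ_*^2d$ from
their values at a nearest boundary point, where $N'=B$. So \eqref{eq:standing}
gives a $K_3$ such that $N'-(2\Theta)^{-1}I\in\Gamma_{k-1}$ wherever
$Z_*^2d\le1/K_3$. Where $Z_*^2d>1/K_3$, the claim follows from $\cF\ge f\cT$.
At the other points, $\tr(TB)=k-1$ gives
\[
 \tr\big(T(N'-B)\big)\ge\frac{\cT}{2\Theta}-(k-1)\ge\frac{\cT}{4\Theta}.
\]
By \eqref{eq:matrix}, \eqref{eq:xi} and the Cauchy--Schwarz inequality,
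\[
 F[D\eta]+\cE\ge f\tr\big((N'-B)T(N'-B)\big)\ge f\cT/(4\Theta)^2 .
\]
The claim is proved, and therefore
\begin{equation}\label{eq:lower}
 \eps^2Z_*^{2/k}|E'|\le K\cI .
\end{equation}
For $a\le Z_*^{-8n}$, Sobolev's inequality, \eqref{eq:DV} and \eqref{eq:crude}
also give
\begin{equation}\label{eq:sobolev}
 \eps Z_*s|E'|\le\int|V|\le C_na^{1/n}\|DV\|_{L^1}\le KZ_*a^{1+1/(2n)} .
\end{equation}

\emph{Iteration.}
By \eqref{eq:crude} and \eqref{eq:fine}--\eqref{eq:sobolev}, the bound
$|E(Z)|\le a$ implies $|E(Z+\eps Z_*)|\le a/2$ if $\eps$ is any one of
\[
 KZ_*^{-1/k},\qquad
 KZ_*^{-1/k}\omega(a^{1/(2n)})\big(\log Z_*+\Psi(a)\big),\qquad
 Ks^{-1}a^{1/(2n)} .
\]
The last two choices require $a\le Z_*^{-8n}$. (For $\eps>1$ the new set is
empty.) Take $s=t^k/48$ and $a_*=(s/Z_*)^{8n}$. Start from $Z=Z_*/2$ and
$a=|\Om|$, and halve $a$ at each step. Use the first choice while
$a>Z_*^{-8n}$, the second while $a>a_*$, and the third afterwards. By
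\eqref{eq:Psi}, $\Psi(a_*)\le C(\Psi(t)+\log Z_*)$. So the sum of all the
$\eps$ is at most
\begin{align*}
 &KZ_*^{-1/k}\Big(\log Z_*+\big(1+\Psi(a_*)\big)\big(\log Z_*+\Psi(a_*)\big)\Big)
 +KZ_*^{-1}\\
 &\qquad\le KZ_*^{-1/(2k)}(1+\Psi(t))^2\le\tfrac1{10}.
\end{align*}
Thus all levels stay below $\frac35Z_*$, and the open set $E(\frac35Z_*)$ is
empty. Where $d\ge t^k/4$ we have $b(d)\ge6s$, and hence
$|Y|\le\frac7{10}Z_*b(d)$.

Finally take $Z=\frac7{10}Z_*$ and an arbitrary $s>0$. Now
$E\subset\{d<t^k/4\}$. On this set $|Df|\le K/t$, while \eqref{eq:Lb} and
\eqref{eq:matrix} give
\[
 K|\cL b_s|\ge\cT+t^{-k}\cT^{1-k}\ge1/t .
\]
Thus \eqref{eq:energy} yields $\cI\le KZ^{-1}\cI$, so $E$ is empty. Letting
$s\downarrow0$, we get $|Y|\le\frac7{10}Z_*b(d)$ in the whole collar. This
contradicts the definition of $Z_*$.
\end{proof}

Under the hypothesis of Proposition~\ref{prop:tangential}, we may therefore take
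$P_0=K(1+\Psi(t))^{8k}$ in Proposition~\ref{prop:levels}, by
Lemma~\ref{lem:quadratic}. For the same $t$ this gives
\begin{equation}\label{eq:layer}
 \big|\{\Delta u>C\Theta^{C_n}e^{C_n\Psi(t)}\}\big|\le t .
\end{equation}

\subsection{Comparison and approximation}\label{sec:proof}

We no longer assume \eqref{eq:standing}. Let $\Xi(x)=x-1-\log x\ge0$.

\begin{lemma}\label{lem:compare}
Let $u,\tilde u\in C^\infty(\overline\Om)$ be admissible, with densities
$f,\tilde f>0$ and the same boundary values. Then
\[
 \int_\Om d\,\tilde f\,\Xi(\Delta u/\Delta\tilde u)\,dx
 \le\int_\Om d\,\tilde f\,\Xi(f/\tilde f)\,dx .
\]
\end{lemma}

\begin{proof}
As in~\cite[Lemma~2.3]{Lyu}, put $z=u-\tilde u$, $A_s=D^2\tilde u+sD^2z$ and
$J(s)=\int_\Om d\,\sigma_k(A_s)$. Both $z$ and $d$ vanish on $\partial\Om$, so
integration by parts gives
\[
 J'(s)=\int_\Om z\,\sigma_k^{ij}(A_s)d_{ij},\qquad
 J''(s)=-\int_\Om\sigma_k^{ij,lm}(A_s)\,d_{ij}z_lz_m .
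\]
By \eqref{eq:block}, $\sigma_k^{ij,lm}(A)H_{ij}\xi_l\xi_m$ equals $|\xi|^2$ times
the derivative of $\sigma_{k-1}$ at $A|_{\xi^\perp}$ in the direction
$H|_{\xi^\perp}$. This is nonnegative for $A,H\in\Ga$. So $J$ is convex, and
$J'(0)\le\int_\Om d\,(f-\tilde f)$. On the other hand, the concavity of
$\log(\sigma_k/\sigma_1)$ gives
\[
 \sigma_k^{ij}(D^2\tilde u)z_{ij}
 \ge\tilde f\big(\log(f/\tilde f)+\Xi(\Delta u/\Delta\tilde u)\big).
\]
Multiplying by $d$ and integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Now $C$ may depend on all the data of the theorem, while $C_1,C_2$ depend only on
$n$ and, in case (b), on $\gamma$. In case (a) we may assume $\lambda\le1$. We
then replace $\psi$ by $\max\{\psi,\log\lambda\}$, which at most doubles $\omega$.

Consider smooth data first. By \eqref{eq:chain}, $|\psi_Q|\le C$ for cubes of
side between $r_0$ and $2$ that meet $\Om$. For small $\delta_0$, \eqref{eq:JN}
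gives $\int_\Om e^{4|\psi|}\le C$. Fix $0<t\le1/2$. Doubling a cube repeatedly,
we find $|\psi_Q|\le C+C_n\Psi(t)$ for cubes of side $t$ that meet $\Om$. By
\eqref{eq:JN} and $\omega(t)\log(1/t)\le\Psi(t)$,
\[
 |\{x\in\Om:|\psi|>H\}|\le Ct,\qquad H=C+C_n\Psi(t).
\]

Let $\psi_1$ be the composition of $\psi$ with a smooth, odd, nondecreasing,
$1$-Lipschitz function that is the identity on $[-H,H]$ and is bounded by $H+1$.
Let $\psi_2$ be a mollification of $\psi_1$ at scale $t$. Take a smooth
$0\le\chi\le1$ with $|D\chi|\le C_n/t$, equal to one within distance $t$ of
$\partial\Om$ and to zero beyond distance $3t$. Set
\[
 \tilde\psi=\psi_1+\chi(\psi_2-\psi_1).
\]
Then $|\tilde\psi|\le H+1$, and $|D\tilde\psi|\le C_n(H+1)/t$ on $\{d<t\}$.
Moreover, $\tilde\psi=\psi$ in $\Om$ outside a set of measure $Ct$.

We also have $\omega_{\tilde\psi}\le C_n\omega$. To check this, put
$g=\psi_2-\psi_1$, so that $\omega_g\le4\omega$. On a cube $Q$ of side
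$\ell\le t$, \eqref{eq:chain} gives $|g_Q|\le C_n(t/\ell)\omega(\ell)$. So the
mean oscillation of $\chi g$ on $Q$ is at most
$C_n(\omega_g(\ell)+|g_Q|\ell/t)\le C_n\omega(\ell)$. On cubes of side $t$, and
hence on all larger cubes, the mean of $|g|$ is at most $C_n\omega(t)$.

Let $\tilde u$ solve \eqref{eq:dirichlet} with density
$\tilde f=e^{\tilde\psi}$. In case (a) we have $\tilde f\ge\lambda$, and
Proposition~\ref{prop:margin} gives a margin independent of $t$. In case (b) we
apply that proposition with $\lambda=e^{-H-1}$ and $h=c\lambda^{1/(2\gamma)}$,
and get the margin $c\lambda^{1+2/\gamma}$. In both cases, for small $\delta_0$,
the pair $\tilde u,\tilde\psi$ satisfies \eqref{eq:standing} and the hypothesis
of Proposition~\ref{prop:tangential} with $\Theta=Ce^{C_1\Psi(t)}$. By
\eqref{eq:layer},
\[
 |\{\Delta\tilde u>Ce^{C_2\Psi(t)}\}|\le t .
\]
The function $\tilde f\,\Xi(f/\tilde f)$ is at most $3\Theta^2e^{|\psi|}$ and
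vanishes outside a set of measure $Ct$. Its integral is therefore at most
$C\Theta^2t^{1/2}$. We apply Lemma~\ref{lem:compare} and discard the layer
$\{d<t^{1/4}\}$. If $24C_1\delta_0\le1$, then \eqref{eq:Psi} gives
\[
 |\{\Delta u>2\Delta\tilde u\}|\le C\Theta^3t^{1/4}\le Ct^{1/8}.
\]
Combine the last two displays and replace $t$ by $(t/C)^8$. Using \eqref{eq:Psi}
again, we obtain
\begin{equation}\label{eq:distribution}
 |\{\Delta u>Ce^{C_0\Psi(t)}\}|\le t\qquad(0<t\le1).
\end{equation}
Decrease $\delta_0$ so that \eqref{eq:average} applies. Since
$|D^2u|\le\Delta u$, this proves \eqref{eq:main} and the bound
$\|D^2u\|_{L^{2n}(\Om)}\le C$ for smooth data.

For general data, extend $d$ and $\Phi$ to a neighborhood of $\overline\Om$ and
mollify them, adding a small constant to the mollified $d$. This produces smooth
domains $\Om_j\supset\overline\Om$ and smooth boundary values $\Phi_j$ that
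converge in $C^3$ to the given ones. The constants in \eqref{eq:d} and the
modulus $\varpi$ are uniform in $j$. The mollifications $\psi_j$ of $\psi$
satisfy $\omega_{\psi_j}\le\omega$, and $\psi_j\ge\log\lambda$ in case (a). The
functions $e^{\psi_j}$ are bounded in $L^4$ and converge almost everywhere, so
they converge to $f$ in $L^1(\Om)$.

The corresponding solutions $u_j$ satisfy \eqref{eq:main} uniformly and are
bounded in $W^{2,2n}(\Om_j)$. A subsequence converges weakly in $W^{2,2n}(\Om)$
and strongly in $C^1(\overline\Om)$ to a $k$-convex function $u$ with boundary
values $\varphi$. Hessian measures converge weakly under locally uniform
convergence~\cite[Theorem~1.1]{TW1}, so $\mu_k[u]=f\,dx$. Uniqueness follows
from the comparison principle~\cite[Theorem~3.1]{TW1}. Estimate \eqref{eq:main}
passes to the weak limit.

Finally, by \eqref{eq:main} the decreasing rearrangement of $|D^2u|$ at $t$ is at
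most $Ce^{C_0\Psi(t)}$. For each $0<r\le1$ this is at most
$C_rt^{-C_0\omega(r)}$, which gives the assertions about $W^{2,p}$.
\end{proof}

\section{Global \texorpdfstring{$C^2$}{C2} estimates}\label{sec:c2}

Once the Hessian is bounded, the perturbation method of
Caffarelli~\cite[Chapter~8]{CC} applies.

\begin{proof}[Proof of Theorem~\ref{thm:c2}]
Since $\Psi(0+)<\infty$, the means of $\psi$ over small cubes near
$\overline\Om$ are uniformly bounded. So $\psi$ is bounded there, and (a) holds.
It suffices to prove \eqref{eq:modulus} for the smooth solutions $u_j$ above, and
we drop the index $j$.

By \eqref{eq:distribution}, the Hessians lie in a fixed compact set
$\mathcal K\subset\Ga$. Let $G=\sigma_k^{1/k}$, $g=f^{1/k}$ and
$\widehat G(B)=\min_{H\in\mathcal K}G^{ij}(H)B_{ij}$. This operator is concave
and uniformly elliptic, and $\widehat G(D^2u)=g$.

Fix $x_0\in\overline\Om$, and let $\Om_r=\Om\cap B_r(x_0)$ for small $r$. Let
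$p_r$ be a best uniform approximation of $u$ on $\Om_r$ by quadratic polynomials,
and put $e(r)=r^{-2}\sup_{\Om_r}|u-p_r|$. The coefficients of $p_r$ are bounded,
because $\|u\|_{C^2}\le C$ and $\Om_r$ contains a ball of radius $cr$. Let $v$ be
the viscosity solution of $\widehat G(D^2v)=\bar g$ in $\Om_r$ with $v=u$ on
$\partial\Om_r$, where $\bar g$ is the mean of $g$ over $\Om_r$. By \eqref{eq:JN}
and the Aleksandrov--Bakelman--Pucci estimate, $|u-v|\le Cr^2\omega(r)$.

The function $z=v-p_r$ satisfies $|z|\le Cr^2(e(r)+\omega(r))$ and
\[
 \widehat G(D^2p_r+D^2z)-\widehat G(D^2p_r)=\bar g-\widehat G(D^2p_r).
\]
Touching $z$ by paraboloids in an interior ball shows that the constant on the
right is at most $C(e(r)+\omega(r))$ in absolute value. On
$\partial\Om\cap B_r(x_0)$, the values $\varphi-p_r$ of $z$ are bounded by
$r^2e(r)$ and have bounded $C^3$ norm. By interpolation, the boundary values of
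$r^{-2}z(x_0+r\,\cdot)$ have $C^3$ norm at most $C(e(r)+r)$ in $B_{3/4}$.

For concave uniformly elliptic equations, the interior and boundary Evans--Krylov
estimates~\cite{CC,SS} bound the local $C^{2,\beta_1}$ norm of a solution, for
some $\beta_1>0$, by its supremum, the constant right side and the
$C^{2,\beta_1}$ norm of the boundary values. Applied to the rescaled $z$, they
give
\[
 e(\sigma r)\le C\sigma^{\beta_1}e(r)+C\sigma^{-2}\big(\omega(r)+r\big)
 \qquad(0<\sigma<1/2).
\]
Fix $0<\beta<\beta_1$ and iterate with a small $\sigma$. We obtain
\[
 e(r)\le Cr^\beta\Big(1+\int_r^1\omega(s)s^{-1-\beta}\,ds\Big),
\]
uniformly in $x_0$. The Hessians of best approximations at comparable scales and
nearby centers differ by at most a multiple of the right side, and
$D^2p_r\to D^2u(x_0)$ as $r\to0$. Summation over dyadic scales gives
\eqref{eq:modulus}.
\end{proof}

\section{Examples}\label{sec:examples}

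\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(i)}]
For $M\ge1$ let $A(M)=\operatorname{diag}(M,a,\dots,a)$, where $a>0$ is
determined by $\sigma_k(A(M))=\binom nk$. Then $A(1)=I$, and implicit
differentiation gives $-1\le d\log a/d\log M\le0$. For a small $c_1=c_1(n)$ put
\[
 \eps_j=c_1\omega(8^{-j}),\qquad M_0=1,\qquad M_{j+1}=e^{\eps_j}M_j,\qquad
 A_j=A(M_j).
\]
Then $e^{-\eps_j}A_j\le A_{j+1}\le e^{\eps_j}A_j$ and $M_j\le4^j$. So the
ellipsoids $U_j=\{4^j|A_j^{1/2}x|<1\}$ satisfy $B_{8^{-j}}\subset U_j$ and
$U_{j+1}\subset\frac12U_j$. Let $\chi$ be smooth, equal to one on $[0,1/2]$ and
to zero on $[3/4,\infty)$. Define
\[
 u=\frac{|x|^2-1}2+\frac12\sum_{j\ge0}\chi\big(4^j|A_j^{1/2}x|\big)\,
 x\cdot(A_{j+1}-A_j)x .
\]
The series converges uniformly, and $u=0$ on $\partial B_1$. On
$U_j\setminus U_{j+1}$,
\[
 D^2u=A_j^{1/2}\big(I+R_j(4^jA_j^{1/2}x)\big)A_j^{1/2},\qquad
 \|R_j\|_{C^1}\le C_n\eps_j .
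\]
Hence $\sigma_k(D^2u)/\binom nk$ is a convex combination, with constant weights,
of the principal $k$-minors of $I+R_j$. Its logarithm $\psi_0$ therefore
satisfies $|\psi_0|\le C_n\eps_j$ and $|D\psi_0|\le C_n8^j\eps_j$ on
$U_j\setminus U_{j+1}$. It vanishes on each $\partial U_j$ and outside $B_1$, and
we set $\psi_0(0)=0$. The partial sums of the series are smooth and convex, with
uniformly bounded densities. By weak continuity, $u$ solves \eqref{eq:dirichlet}
with $f=e^\psi$, where $\psi=\psi_0+\log\binom nk$.

Let $8^{-j-1}<|x-y|\le8^{-j}$. The function $\psi_0\mathbf 1_{U_j}$ is bounded by
$C_n\eps_j$. Since $8^i\eps_i$ is nondecreasing in $i$, the function
$\psi_0(1-\mathbf 1_{U_j})$ has Lipschitz constant at most $C_n8^j\eps_j$. Thus
$|\psi(x)-\psi(y)|\le C_n\eps_j\le\omega(|x-y|)$ if $c_1$ is small. Finally,
$u_{11}\ge M_j/2$ on $B_{8^{-j}}\setminus\{0\}$, and
$\log M_j\ge c_n\int_{8^{-j}}^1\omega(r)\,dr/r$. This gives the lower bound.
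\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(ii)}]
Let $\Om=\{\rho<0\}$, where $\rho=|x|^2-2x_n$. For $0<s\le2$ put
$L(s)=\log(6/s)$, $g(s)=\sqrt s/L(s)$ and $h(s)=sg(s)$. Then $h''\ge3g/(4s)$ and
$s|g'|+s^2|g''|\le Cg$. With $x''=(x_1,\dots,x_{k-2})$, define
\[
 \overline u=h(x_n)+\tfrac12|x''|^2,\qquad
 \underline u=\overline u+c_1g(x_n)\rho,\qquad
 \varphi=\overline u|_{\partial\Om}.
\]
Near the origin, $x_n$ equals $|x'|^2$ times a smooth positive function on
$\partial\Om$. So the derivatives of $h(x_n)$ along $\partial\Om$ of order
$j\le3$ are $O(|x'|^{3-j}/L(|x'|))$, and $\varphi\in C^3(\partial\Om)$.

The function $\overline u$ is convex and its Hessian has rank $k-1$, so
$\mu_k[\overline u]=0$. In $\Om$ we have $|\rho|\le2x_n$ and $|x|^2\le2x_n$. Hence
$D^2(g\rho)\ge gI-C(g/x_n)\,e_n\otimes e_n$. For a small $0<c_1\le1/4$,
\[
 D^2\underline u\ge c_1gI+\tfrac12h''e_n\otimes e_n+\tfrac12D^2|x''|^2 .
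\]
Using the indices $1,\dots,k-2,n-1,n$ and the inequality $L(x_n)\le2L(|x|)$, we
get
\[
 \sigma_k(D^2\underline u)\ge\tfrac12c_1gh''\ge c_2L(|x|)^{-2}=:f .
\]
This $f$ is continuous on $\overline\Om$ and vanishes only at the origin. Also
$\log f\in W^{1,n}(B_3)$, so it extends from $\Om$ to a function in
$\mathrm{VMO}$.

On a ball, \eqref{eq:dirichlet} has a continuous $k$-convex solution $u$ for any
bounded $f\ge0$ and continuous $\varphi$~\cite{Trudinger1997}. By comparison,
$\underline u\le u\le\overline u$, and so
\[
 \tfrac12h(s)\le u(se_n)\le h(s)\qquad(0<s<1).
\]
Thus $u\notin C^{1,\beta}(\overline\Om)$ for every $\beta>1/2$. By Morrey's
embedding, $u\notin W^{2,p}(\Om)$ for $p>2n$.
\end{proof}

\end{document}
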